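\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\title[Completely empty pyramids in all dimensions]{Heights of completely empty pyramids and faces of continued fractions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A three-dimensional completely empty pyramid whose base has an interior integer point has at most three stories. We prove that for bases of dimension $d$ the largest number of stories is asymptotic to $s_d^2$, where $s_1,s_2,\ldots=2,3,7,43,\ldots$ is Sylvester's sequence. In every dimension we also characterize the polyhedra that are bases of completely empty pyramids of every height, and of infinitely many heights. These two classes differ in all dimensions $d\ge4$, which answers a question of O.~Karpenkov.
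\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and background}

O.~Karpenkov \cite{Kar} listed all three-dimensional multistory completely empty pyramids. His list has two parts. Bases without interior integer points form one series of triangles, and they occur at every height. All other bases occur only at heights $2$ and $3$. In this paper we find what becomes of these two statements in arbitrary dimension.

\subsection{General definitions}

All polyhedra are convex and compact. A polyhedron is \emph{integer} if its vertices are integer points. It is \emph{hollow} if its relative interior contains no integer point. An integer pyramid with a marked vertex is \emph{completely empty} if all its other integer points lie in the base. It is \emph{$r$-story}, or of \emph{height} $r$, if the integer distance from the vertex to the plane of the base is $r$.

Sylvester's sequence is defined by $s_1=2$ and $s_{l+1}=\tau_l+1$, where $\tau_l=s_1\cdots s_l$. Its terms are pairwise coprime, $\log s_l$ has order $2^l$, and
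\[
\frac1{s_1}+\dots+\frac1{s_l}=1-\frac1{\tau_l}.
\]

\subsection{Faces of multidimensional continued fractions}

A \emph{sail} of a $k$-dimensional continued fraction is the boundary of the convex hull of the nonzero integer points of a closed simplicial cone in $\R^{k+1}$. A compact face of a sail is the base of a completely empty pyramid with vertex at the origin. Following \cite{Kar}, we call an integer-affine type of polyhedra \emph{stable in dimension $k$} if it occurs as such a face at every positive integer distance from the origin. It is \emph{almost stable} if it occurs at infinitely many distances. Problem~7 of \cite{Kar} asks which types have these properties. Problem~8 asks whether the two properties coincide.

\subsection{Earlier work}

The cone over the base of a completely empty $r$-story pyramid defines a canonical toric singularity of index $r$. The base is non-hollow exactly when the minimal log discrepancy at the fixed point is $1$. In this language the three-dimensional classification goes back to M.-N.~Ishida and N.~Iwashita \cite{II}; see also \cite{BH}. The empty simplices were classified by G.~K.~White \cite{Whi} in dimension three, and by \'O.~Iglesias-Vali\~no and F.~Santos \cite{IS} in dimension four.

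In arbitrary dimension the closest result is due to F.~Ambro \cite{Amb}, who proved the toric case of Shokurov's index conjecture. It implies that the height over a non-hollow $d$-dimensional base is bounded in terms of $d$. His bound is $(d+1)!\,\gamma^{-d}$. Here $\gamma$ is a constant such that every integer $d$-polyhedron $Q$ with a single interior integer point $z$ contains $z+\gamma(Q-Q)$. The simplex $\conv(0,s_1e_1,\ldots,s_de_d)$ forces $\gamma\le1/\tau_d$, so this bound is at least $(d+1)!\,\tau_d^{\,d}$. We show that the true maximum is $(1+o(1))\tau_d$.

Several of our tools are borrowed. The use of Sylvester's sequence to build large simplices goes back to \cite{ZPW}. Inequality \eqref{ps} is G.~Averkov's product-sum inequality \cite{Av}. The choice of a point at which it holds adapts \cite{Pik,AKN} from simplices to polyhedra. Lemma~\ref{abel} is a quantitative form of K.~Soundararajan's argument \cite{So}. Projections to hollow polyhedra are used as in \cite{KL,NZ,IS}, and closed subgroups of a torus as in \cite{Law,Bor}.

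\subsection{Description of the paper}

Section~1 states the results. Theorem~A is proved in Section~2, and Theorem~B and Corollary~C in Section~3. Section~4 describes what remains open.

\section{Formulation of main results}

\subsection{Pyramids with non-hollow bases}

Let $R_d$ be the largest height of a completely empty pyramid with a non-hollow $d$-dimensional base. Equivalently, $R_d$ is the largest index of a $(d+1)$-dimensional canonical toric singularity with minimal log discrepancy $1$ at the fixed point. By \cite[Theorem~A]{Kar}, $R_2=3$.

\begin{thmA}
For every $d\ge2$,
\[
s_d(s_d-2)\le R_d\le e^{d+1}s_d(s_d-1).
\]
The lower bound is asymptotically exact:
\[
\lim_{d\to\infty}R_d/s_d^2=1.
\]
\end{thmA}

The lower bounds $3,35,1763,\ldots$ are the heights of explicit simplices $W_d$. The simplex $W_2$ is the pyramid $W$ of \cite{Kar}.

\subsection{Bases of pyramids of unbounded height}

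Let $P\subset\R^d$ be a $d$-dimensional integer polyhedron, and let $\Lambda\supset\Z^d$ be a lattice. A facet of $P$ is \emph{turned away} from a point $z$ if $z$ and the interior of $P$ lie strictly on the same side of its hyperplane. We call $z\in\Lambda$ a \emph{$\Lambda$-viewpoint} of $P$ if every point of $P\cap\Lambda$ lies on a facet turned away from $z$. A viewpoint never belongs to $P$.

\begin{thmB}
{\rm(i)} The polyhedron $P$ is the base of a completely empty $r$-story pyramid for every $r$ if and only if it has a $\Z^d$-viewpoint.

{\rm(ii)} It is such a base for infinitely many $r$ if and only if it has a $\Lambda$-viewpoint for some lattice $\Lambda\supset\Z^d$. In that case every $r$ coprime to $[\Lambda:\Z^d]$ occurs.
\end{thmB}

\subsection{Compact faces of sails}

\begin{corC}
{\rm(i)} A non-hollow compact $d$-dimensional face of a sail lies at integer distance at most $R_d$ from the origin. The distance $s_d(s_d-2)$ occurs for continued fractions of every dimension $k\ge d$.

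{\rm(ii)} If $P$ has at most $k+1$ facets, the two conditions of Theorem~B characterize stability and almost stability of $P$ in dimension $k$.

{\rm(iii)} For a $d$-simplex and $k\ge d$, each of the two properties holds if and only if the simplex is hollow and has a hollow facet.

{\rm(iv)} For $d\ge4$ and $k\ge d+1$, the prism
\[
\conv(e_1,\ldots,e_{d-1},-e_1-\dots-e_{d-1})\times[0,1]
\]
is almost stable but not stable in dimension $k$.
\end{corC}

Thus Problem~8 of \cite{Kar} has a negative answer for every $k\ge5$.

\section{Proof of Theorem A}

\subsection{Preliminary definitions and statements}

Put $n=d+1$, $t=\tau_{d-1}=s_d-1$ and $N=\Z^n$. Consider a pyramid with vertex $O=0$, base $P$ and height $r$. Let $\sigma$ be the cone over $P$, and let $\varphi$ be the linear function equal to $1$ on $P$. Then $\varphi(N)=\frac1r\Z$, and complete emptiness means that
\begin{equation}\label{E}
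\text{no $x\in N\cap\sigma$ satisfies }0<\varphi(x)<1.
\end{equation}
Except in Subsection~\ref{ex}, we assume \eqref{E} and that $P$ is non-hollow. The \emph{density} of a set modulo a lattice is the measure of its image in the quotient torus, the torus having measure $1$.

\begin{lemma}\label{count}
Let $N_1$ be generated by $n$ linearly independent points of $N\cap P$. Let $B$ be a measurable set such that $(B-B)\cap N_1=\{0\}$ and $\varphi=0$ on $(B-B)\cap N$. Then $B$ has density at least $r\vol B/\det N_1$ modulo $N$.
\end{lemma}

\begin{proof}
The lattice $N'=\{x\in N:\varphi(x)\in\Z\}$ contains $N_1$ and has index $r$ in $N$. The $r$ sets $B+x+N'$, $x\in N/N'$, are disjoint. Each contains a translate of $B+N_1$.
\end{proof}

A \emph{frame} at $p\in N\cap P$ is a basis $b_1,\ldots,b_n\in\sigma$ with sum $p$, such that $b_i=\beta_iu_i$ with $u_i\in N\cap P$ for $i\le d$. Let $y_1,\ldots,y_n$ be the coordinates in this basis, and put
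\[
|x|=\max_i|y_i(x)|,\qquad B=\{0\le y_i<1\text{ for all }i\},\qquad A_l=\beta_1\cdots\beta_l.
\]
If $x\in(B-B)\cap N$, then $p\pm x$ are nonzero points of $N\cap\sigma$, so $\varphi(x)=0$. Lemma~\ref{count}, with $N_1$ generated by $u_1,\ldots,u_d,p$, shows that
\begin{equation}\label{dens}
\text{$B$ has density at least $rA_d$; in particular, }rA_d\le1.
\end{equation}

\begin{lemma}\label{cover}
If a half-open unit cube has density at least $1/K$ modulo a lattice, then every point is at distance less than $K$ from the lattice in the maximum norm.
\end{lemma}

\begin{proof}
Otherwise take a shortest segment from the lattice to the point, and mark its points at distances $0,1,\ldots,\lfloor K\rfloor$ from the start. In the torus they are at pairwise distances at least $1$. So the corresponding $\lfloor K\rfloor+1$ translates of the cube have disjoint images, which is impossible.
\end{proof}

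\begin{lemma}\label{abel}
Let $\beta_1\ge\dots\ge\beta_l>0$ and $\gamma_i\le\beta_i$. Put
\[
D_j=\sum_{i\le j}\Bigl(\frac1{s_i}-\gamma_i\Bigr),\qquad
G_l=\sum_{i\le l}\Bigl(\frac1{s_i\beta_i}-1+\log(s_i\beta_i)\Bigr).
\]
If $D_j\ge0$ for $j<l$, then $\log(\tau_l\beta_1\cdots\beta_l)\ge G_l-D_l/\beta_l$.
\end{lemma}

\begin{proof}
We have
\[
G_l-\log(\tau_l\beta_1\cdots\beta_l)\le\sum_{i\le l}\frac{D_i-D_{i-1}}{\beta_i}
=\frac{D_l}{\beta_l}-\sum_{i<l}D_i\Bigl(\frac1{\beta_{i+1}}-\frac1{\beta_i}\Bigr).\qedhere
\]
\end{proof}

Each term of $G_l$ is nonnegative and is at least $|\log(s_i\beta_i)|-1$.

We also use the flatness theorem \cite{KL}: an $m$-dimensional convex body without interior lattice points has width $O(m^2)$ with respect to some nonzero linear function that is integer on the lattice.

\subsection{The pyramids $W_d$}\label{ex}

Write points of $\R^{d-1}\times\R^2$ as $(y;X,Z)$, and let $\mathbf1=(1,\ldots,1)$. The base of $W_d$ has the linearly independent vertices
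\[
u_i=(s_ie_i;1,0)\ \ (i<d),\qquad v=(0;-t,t^2-t-1),\qquad v'=(\mathbf1;1,t).
\]
The primitive integer function $t^2\sum y_i/s_i-X+Z$ equals $t^2-1$ at each of them. So the height is $r=t^2-1=s_d(s_d-2)$. The base has the interior integer point
\[
\frac1{t+1}\Bigl(\sum_{i<d}\frac t{s_i}u_i+v+v'\Bigr)=(\mathbf1;0,t-1).
\]

Suppose that $\sum x_iu_i+av+bv'$ is an integer point, with nonnegative coefficients of sum $\varphi<1$. Put $x=\sum x_i$. Then
\[
y_i=s_ix_i+b,\qquad X=x+b-ta,\qquad Z=(t^2-t-1)a+tb .
\]

If $b=0$, then $tx\in\Z$, so $t^2a$ and $(t^2-t-1)a$ are integers. Hence $a$ is an integer, so $a=0$. Then $x=X=0$, and the point is the origin.

If $b>0$, all $y_i$ are at least $1$. Since $x+b=\sum y_i/s_i+b/t<1$, they all equal $1$. Put $c=1-b$. Then $\varphi=1-c/t+a$, so $ta<c$. Therefore $X=1-c/t-ta$ lies in $(-1,1)$ and vanishes. This gives
\[
0<1-\varphi=\frac{c(t+1)-t}{t^2}<\frac1{t^2}<\frac1r,
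\]
which is impossible. So $W_d$ is completely empty.

\subsection{The upper bound in every dimension}

Consider all $p,v_1,\ldots,v_n\in N\cap P$ with $v_1,\ldots,v_n$ linearly independent, and all $\mu\ge0$ such that $p-w\in\sigma$, where $w=\mu(v_1+\dots+v_n)$. Choose these data with $\mu$ maximal. Since $P$ is non-hollow, $\mu>0$, and so $p$ is interior to $\sigma$. By maximality,
\begin{equation}\label{M}
\text{no $p'\in N$ satisfies }\varphi(p')=1\text{ and }p'-2w\in\sigma.
\end{equation}
Also $p-w$ lies on the boundary of $\sigma$. Hence $p-w=\sum_{i\le k}\gamma_iu_i$, where $k\le d$, $\gamma_1\ge\dots\ge\gamma_k>0$, and the $u_i$ are linearly independent vertices of one facet of $P$. Put $\gamma_i=0$ for $k<i\le d$, and
\[
T_l=1-\gamma_1-\dots-\gamma_l.
\]
Thus $T_d=n\mu$ and $D_l=T_l-1/\tau_l$. We claim that
\begin{equation}\label{ps}
\gamma_1\cdots\gamma_l<T_l\qquad(l\le k).
\end{equation}
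Write $q=q_1+\dots+q_l$. The $l$ linear forms $q\gamma_i-q_i$ have determinant $\pm T_l$. If \eqref{ps} fails, Minkowski's theorem gives a nonzero integer solution of $|q\gamma_i-q_i|\le\gamma_i$. As $\gamma_i<1$, we have $q\ne0$, say $q\ge1$. Then $p'=(q+1)p-\sum q_iu_i$ contradicts \eqref{M}.

It follows that all $D_l$ are nonnegative. Indeed, the first negative one would have $l\le k$. Lemma~\ref{abel} with $\beta_i=\gamma_i$ would then give $\gamma_1\cdots\gamma_l>1/\tau_l>T_l$.

Put $\beta_i=\max(\gamma_i,\mu)$ for $i\le d$. Keep the points $u_i$ with $\gamma_i\ge\mu$. Choose the remaining $u_i$ among $v_1,\ldots,v_n$ so that $u_1,\ldots,u_d,p$ is a basis. Then $b_i=\beta_iu_i$ and $b_n=p-\sum_{i\le d}b_i$ form a frame. Since $D_d\le n\beta_d$, Lemma~\ref{abel} and \eqref{dens} give
\begin{equation}\label{up}
r\le e^{n-G_d}\tau_d.
\end{equation}
This proves the first statement of Theorem~A.

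\subsection{The frame of a high pyramid}

From now on $d$ is large and $r\ge t^2$. We must prove that $r\le(1+o(1))t^2$. We shall show that the pyramid projects approximately onto a Sylvester simplex of small dimension, and then extend the projection until its fibres are planes.

We write $O^*(Y)$ for a quantity bounded in absolute value by $d^CY$, where $C$ is an absolute constant. For positive quantities, $X\approx Y$ means $X=O^*(Y)$ and $Y=O^*(X)$. Put
\[
J=\lfloor\tfrac12\log_2d\rfloor,\qquad K=3d.
\]
Then $\log s_J$ has order $\sqrt d$, and $d^{O(l^3)}=s_l^{o(1)}$ uniformly for $l\ge J$.

\begin{lemma}\label{stab}
For $l<d$ we have $\beta_l=\gamma_l$, and so $T_l=\varphi(b_{l+1}+\dots+b_n)$. The cube $B$ has density at least $1/K$. Moreover,
\begin{gather}
|s_i\beta_i-1|\le2^{-d/5}\qquad(i\le d/2),\label{fine}\\
\beta_l\approx1/s_l,\quad A_l\approx T_l\approx1/\tau_l,\quad A_l\tau_l\ge1-O^*(1/s_l)\qquad(J\le l<d).\label{rough}
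\end{gather}
\end{lemma}

\begin{proof}
By \eqref{up}, $G_d\le n+1$, so $|\log(s_i\beta_i)|\le n+2$ for $i\le d$. Hence $\beta_{d-1}>\beta_d\ge\mu$, and $\beta_l=\gamma_l$ for $l<d$. Also $T_{d-1}\le(n+1)\beta_d$. It follows that $T_l/\beta_l\le2^{-d}$ for $d/3\le l<d$.

Put $a_l=\log(A_l\tau_l)$. In this range Lemma~\ref{abel} gives $G_l\le a_l+2^{-d}$. By \eqref{dens} and \eqref{ps},
\[
t^2A_{d-1}^2\le t^2A_{d-1}T_{d-1}\le n+1.
\]
So $a_{d-1}$ and $G_{d-1}$ are $O(\log d)$, and $T_{d-1}=O^*(1/t)$. Therefore $\beta_l\approx1/s_l$ and $T_l\approx1/\tau_l$ for $l<d$. The rest of \eqref{rough} follows from $A_l\le T_l$ and $a_l\ge-T_l/\beta_l$. Since $\beta_d\ge1/((n+1)t)$, we also get $rA_d\ge1/K$.

For $d/3\le l\le d-2$ we have $(1+2^{-d})\beta_{l+1}\ge T_l\ge A_l$. Hence $a_{l+1}\ge2a_l-2^{-d}$. Descending from $l=d-1$ gives $G_{\lfloor d/2\rfloor}=O(2^{-d/2}\log d)$, which implies \eqref{fine}.
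\end{proof}

A \emph{projection of rank $l$} is a surjective linear map $\pi:\R^n\to\R^l$ with $\pi(N)\subset\Z^l$. We write $V=\ker\pi$ and $\Delta=|\det(\pi u_1,\ldots,\pi u_l)|$.

\begin{lemma}\label{fibre}
Let $J\le l<d$. Suppose that the absolute values of the maximal minors of $(\pi b_1,\ldots,\pi b_n)$, other than the first, have sum at most $1/(2K)$. Then $\Delta A_l\ge1/(2K)$, so that $y_{l+1},\ldots,y_n$ are coordinates on $V$. In these coordinates every closed cube of side $4K\Delta A_l$ in $V$ meets $N$.

The hypothesis holds if all determinants of $l$ points of $\pi(P)$ are bounded by $d^{O(l^3)}\tau_l$.
\end{lemma}

\begin{proof}
The map $\R^n/N\to\R^l/\Z^l$ preserves measure, so $\vol\pi(B)\ge1/K$. This volume is the sum of the absolute values of all maximal minors, and the first of them is $\Delta A_l$. Hence $\Delta A_l\ge1/(2K)$ and $\vol\pi(B)\le2\Delta A_l$.

Each section of $B$ parallel to $V$ lies in a translate of the unit cube of $V$. By Fubini's theorem, that cube has density at least $1/(K\vol\pi(B))$ modulo $N\cap V$. Now apply Lemma~\ref{cover}.

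For the last statement, there are at most $n^l$ other minors. Each is bounded by $d^{O(l^3)}\tau_lA_lT_l/\beta_l=d^{O(l^3)}/s_l$.
\end{proof}

\subsection{The first projection}

Put $S=s_{J+3}$ and $L=J+6$. Denote by $\|\cdot\|$ the distance to the nearest integer.

\begin{lemma}\label{lip}
If $h\in N$, $|h|\le S^4$ and $i\le L$, then
\[
\|y_i(h)\|\le s_i\bigl(\|\varphi(h)\|+S^{-10}\bigr).
\]
\end{lemma}

\begin{proof}
Put $R=S^4$, $\tau=\tau_L\sim S^{16}$ and $\theta=\|\varphi(h)\|$. Changing the sign of $h$ if necessary, we have $\varphi(h)=k_0-\theta$ with $k_0\in\Z$. For $i\le L$ choose $c_i\in\Z$ such that $y_i^*=y_i(h)+c_i$ lies in $(1/\tau,1+1/\tau]$. Put
\[
k=\tau\Bigl(1-k_0-\sum_{i\le L}\frac{c_i}{s_i}\Bigr),\qquad x=h+kp-\sum_{i\le L}\frac{k-c_i}{s_i}u_i .
\]
Since $\tau/s_i\equiv-1\pmod{s_i}$, we have $k\equiv c_i\pmod{s_i}$. So $x\in N$, and $\varphi(x)=1-\theta$.

All the integers involved have size $e^{O(\sqrt d)}$. By \eqref{fine}, for $i\le L$ the coordinate $y_i(x)$ differs from $y_i^*$ by less than $1/\tau$, so it is positive. For $i>L$ we have $y_i(x)\ge k-R$. Also $\sum_{i>L}b_i-w\in\sigma$. Thus $k\ge R+2$ would give $x-2w\in\sigma$. This contradicts \eqref{E} if $\theta>0$, and \eqref{M} if $\theta=0$. So $k<R+2$.

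By \eqref{fine}, $\varphi(h)$ differs from $\sum_{i\le L}y_i(h)/s_i$ by at most $2R/\tau$. Substituting this into the definition of $k$ gives
\[
\sum_{i\le L}\frac{1-y_i^*}{s_i}\le\theta+\frac{3R+2}\tau .
\]
The $i$-th term is at least $-1/(\tau s_i)$. Hence every term has absolute value at most $\theta+6R/\tau$.
\end{proof}

\begin{lemma}\label{char}
Put $\varepsilon=\tau_J^{-3}$. For each $i\le J$ there are an integer $o_i$ with $|o_i|\le2s_i$ and a linear function $m_i$, integer on $N$, such that
\[
|m_i(x)-y_i(x)+o_i\varphi(x)|\le5\varepsilon|x|\qquad(x\in\R^n).
\]
\end{lemma}

\begin{proof}
\textbf{1. A vector with small nonzero $\|\varphi\|$.} Let $j=J+3$. By Lemma~\ref{cover} there are lattice points within $K$ of the points $8Kab_j$, for the integers $0\le a\le S/(20K)$. By the pigeonhole principle, the difference $h_0$ of two of them satisfies
\[
|y_i(h_0)|\le2K\ \ (i\ne j),\qquad 6K\le y_j(h_0)\le S/2,\qquad \theta:=\|\varphi(h_0)\|\le20K/S.
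\]
We claim that $\theta\ge S^{-3}$. Suppose not, and let $c_i$ be the integer nearest to $y_i(h_0)$. By Lemma~\ref{lip} and \eqref{fine}, $\|\sum_{i\le j}c_i/s_i\|\le3K/\tau_j$. Multiply by $\tau_j$ and reduce modulo $s_j=S$. We find that $c_j$ is within $3K$ of a multiple of $S$, a contradiction.

\textbf{2. The integer $o_i$.} Change the sign of $h_0$ if necessary, so that $\varphi(h_0)\equiv\theta\pmod1$. Fix $i\le J$. By Lemma~\ref{lip}, $y_i(h_0)\equiv\eta\pmod1$ with $|\eta|\le2s_i\theta$. The same lemma for $\lfloor1/\theta\rfloor h_0$ shows that $\eta/\theta$ is within $4s_i\theta$ of an integer $o_i$. Clearly $|o_i|\le2s_i$.

Put $\chi=y_i-o_i\varphi$. Given $h\in N$ with $|h|\le3K$, choose an integer $0\le k\le1/\theta$ with $\|\varphi(h-kh_0)\|\le\theta$. Lemma~\ref{lip} for $h-kh_0$ gives $\|\chi(h)\|\le8s_i\theta$. This is at most $\varepsilon$, because $S\sim\tau_J^4$.

\textbf{3. The function $m_i$.} We use the standard Fourier argument for approximate homomorphisms. Choose a nearest lattice point $\nu(x)$, measurably and compatibly with lattice translations. Put $E(x)=\exp\bigl(2\pi\mathrm i\,\chi(x-\nu(x))\bigr)$, a function on $\R^n/N$. Since $|\nu(x)+\nu(x')-\nu(x+x')|\le3K$, we have
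\[
|E(x+x')-E(x)E(x')|\le2\pi\varepsilon .
\]
Hence $\sum_m|\widehat E(m)|^2\widehat E(m)=\iint E(x)E(x')\overline{E(x+x')}$ has modulus greater than $1/2$. By Parseval's identity, $|\widehat E(m)|\ge1/2$ for some $m$ in the dual lattice.

Taking the $m$-th Fourier coefficient in $x'$ in the displayed inequality gives $|\exp(2\pi\mathrm i\,m(x))-E(x)|\le4\pi\varepsilon$. So $\|m(x)-\chi(x)\|\le5\varepsilon$ for $|x|\le1$. By continuity, $|m(x)-\chi(x)|\le5\varepsilon$ there. Put $m_i=m$.
\end{proof}

Define $\pi_J=(m_1,\ldots,m_J)$ and the affine maps
\[
M=(M_1,\ldots,M_J),\quad M_i=m_i+o_i,\qquad \psi=1-\sum_{i\le J}M_i/s_i.
\]
Lemma~\ref{char}, \eqref{fine} and integrality give
\[
M(p)=\mathbf1,\qquad M(u_i)=s_ie_i\ \ (i\le J),\qquad M(u_{J+1})=0.
\]
By the Chinese remainder theorem, $M(N)=\Z^J$.

Consider the matrix $(\delta_{ik}-o_i\varphi(b_k))$. Apart from the first, its only possibly nonzero maximal minors are $\pm o_i\varphi(b_k)$ with $i\le J<k$. Their absolute values have sum $O^*(1/s_J)$. Passing to the matrix $(m_i(b_k))$ changes this sum by at most $d^{O(J)}\tau_J\varepsilon$. So Lemma~\ref{fibre} applies to $\pi_J$. Since $\Delta=\tau_J|\psi(O)|$, we get $|\psi(O)|\approx1$.

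Suppose $x\in\ker\pi_J$ has $y_k(x)=O^*(1)$ for $k>J$. Substitute $y_i(x)=o_i\varphi(x)+O(\varepsilon|x|)$ into
\[
\varphi(x)=\sum_{i\le J}\beta_iy_i(x)+O^*(T_J).
\]
Since $|1-\sum\beta_io_i|\approx1$, this gives $\varphi(x)=O^*(1/\tau_J+\varepsilon|x|)$, and hence $|x|=O^*(1)$. Together with Lemma~\ref{fibre}, this gives a number $\rho_0=O^*(1/\tau_J)$ with the following property.

\medskip
\noindent$(*)$ \emph{If $M(\xi)\in\Z^J$, then $\xi+x\in N$ for some $x\in\ker\pi_J$ such that $y_k(x)\ge0$ for $k>J$, $|\beta_iy_i(x)|<\rho_0$ for $i\le J$, and $|\varphi(x)|<\rho_0$.}

\begin{lemma}\label{sign}
Let $v$ be an integer point of the pyramid. Then $|M_j(v)|\le2s_j$ for $j\le J$, $M_j(v)\ge0$ for $j<J$, and $M_J(v)\ge-O^*(1)$.
\end{lemma}

\begin{proof}
Put $a=M(v)$ and let $\lambda\ge0$. Form the affine combination $\xi$ of $v,O,u_1,\ldots,u_{J+1}$ with weights $\lambda,2\rho_0,x_1,\ldots,x_{J+1}$. For $i\le J$ choose $x_i\in(\rho_0,\rho_0+1/s_i]$ so that $M_i(\xi)\in\Z$. The remaining weight is then
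\[
x_{J+1}=\frac1{\tau_J}-\lambda-(J+2)\rho_0+\sum_{i\le J}\frac{\{\lambda a_i+\eta_i\}}{s_i},\qquad\eta_i=(2o_i+s_i)\rho_0,
\]
where braces denote the fractional part. By $(*)$ and \eqref{E}, this weight is negative.

Fix $j$ and put $\eta=(J+5)s_j\rho_0=o(1)$. Then $|\eta_j|\le\eta$, and
\[
\{\lambda a_j+\eta_j\}\le s_j\lambda+\eta\qquad\text{for all }\lambda\ge0.
\]
If $a_j\ne0$, the value $\lambda=1/(2|a_j|)$ gives $|a_j|\le2s_j$. If $a_j<0$, the value $\lambda=2\eta/|a_j|$ gives $|a_j|\le3s_j\eta=O^*(s_j^2/\tau_J)$. This is less than $1$ for $j<J$, and is $O^*(1)$ for $j=J$.
\end{proof}

In particular, on the whole pyramid
\begin{equation}\label{psi}
|\psi|\le2J+1,\qquad\psi\le1+O^*(1/s_J).
\end{equation}

\subsection{Extension of the projection}

Let $\pi$ be a projection of rank $l$, where $J\le l<d$, with $\Delta>0$. Define linear functions $\zeta_i$ and $f$, and a linear map $x\mapsto\hat x\in V$, by
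\[
\pi x=\sum_{i\le l}\zeta_i(x)\pi u_i,\qquad\hat x=x-\sum_{i\le l}\zeta_i(x)u_i,\qquad f(x)=\Delta\varphi(\hat x).
\]
By Cramer's rule $\Delta\zeta_i$ is integer on $N$, so $I:=f(p)$ is an integer. We call $\pi$ \emph{tame} if $A_l\Delta\le d$, and if $|\zeta_i|\le d^{l^2}$ and $A_l|f|\le d$ on $P$. Lemma~\ref{fibre} applies to every tame projection.

For tame $\pi$ put $\rho=s_l^{-3/2}$ and
\[
C=\{x\in\sigma:\varphi(x)\le\rho,\ f(x)<I\},\qquad
\xi(x)=x+\sum_{i\le l}\bigl(\zeta_i(p)-\zeta_i(x)\bigr)u_i.
\]
Thus $\xi(x)=p-\hat p+\hat x\in p+V$. For $x\in C$ the coefficients in the sum are at least $\beta_l-d^{l^2}(T_l+\rho)>0$, and $\varphi(\xi(x))=1-(I-f(x))/\Delta<1$. By \eqref{E}, \emph{the convex set $\Omega=\xi(C)$ contains no lattice point}.

\begin{lemma}\label{pos}
If $\pi$ is tame, then $1\le I=O^*(1)$. If also $l\le d-2$, then $\beta_{l+1}f(u_{l+1})=I+O^*(1/\tau_l)$.
\end{lemma}

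\begin{proof}
We have $I=\sum_{k>l}f(b_k)$, so everything except $I\ge1$ follows from \eqref{rough}. Some $f(b_k)$ is nonzero. Otherwise $f=0$, the function $\Delta\varphi$ is integer on $N$, and $r\le\Delta<t^2$.

Put $K_1=4K\Delta A_l$, so that $2\le K_1=O^*(1)$. By Lemma~\ref{fibre} there is $x=\sum_{k>l}y_kb_k$ with $\xi(x)\in N$, where $y_k\in[K_1,2K_1]$ if $f(b_k)>0$, and $y_k\in[4K_1,5K_1]$ otherwise. Then $\varphi(x)\le\rho$ and $f(x)<3K_1I$. If $I\le0$, this gives $x\in C$, a contradiction.
\end{proof}

\begin{lemma}\label{step}
Let $\pi$ be tame of rank $l\le d-2$. There is a projection $\pi'$ of rank $l+1$ with $0<A_{l+1}\Delta'\le A_l\Delta+s_l^{-1/3}$ such that, pointwise on $P$, we have $|\zeta_i'|\le d^{(l+1)^2}$ and
\[
A_{l+1}f'\le A_l\max(f,0)+s_l^{-1/3},\qquad A_{l+1}|f'|\le A_l|f|+s_l^{-1/3}.
\]
\end{lemma}

\begin{proof}
\textbf{1. Construction.} The flatness theorem gives a primitive integer function on $N\cap V$ whose width on $\Omega$ is $\omega=O^*(1)$. Extend it to an integer linear function $m$ on $N$. Put $\pi'=(\pi,m)$, $g(x)=m(\hat x)$ and $u=u_{l+1}$.

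The values of $g$ on the closure of $C$ form an interval of length $\omega$ containing $0$. For $x\in P$ put $f^*(x)=\max(f(x),I/\rho)$. Then $Ix/f^*(x)$ lies in the closure of $C$, so $g=O^*(\tau_l)$ on $P$.

Up to sign, determinants of points of $\pi'(P)$ are $\Delta$ times determinants in the coordinates $(\zeta_1,\ldots,\zeta_l,g)$. So Lemma~\ref{fibre} applies to $\pi'$. Since $\Delta'=\Delta|g(u)|$, it gives $|g(u)|\approx\tau_l$ and $A_{l+1}\Delta'\approx1$. We may assume $g(u)>0$. Then
\[
\zeta'_{l+1}=g/g(u),\qquad\zeta_i'=\zeta_i-\zeta_i(u)\zeta'_{l+1},\qquad f'=g(u)f-f(u)g.
\]
As $\zeta'_{l+1}=O^*(1)$ on $P$, the bound on the $\zeta_i'$ follows.

\textbf{2. The width is at most $1+O^*(1/\tau_l)$.} By Lemma~\ref{fibre}, every point of $\ker\pi'$ differs from a point of $N\cap\ker\pi'$ by a vector $\hat x$, where $x=\sum_{k>l}y_kb_k$, $g(x)=0$, and $y_k=O^*(1)$ for $k>l+1$. The equation $g(x)=0$ gives $\beta_{l+1}y_{l+1}=O^*(T_{l+1})$. So $x$ is a difference of two points of $\sigma$ with $\varphi=O^*(1/\tau_{l+1})$. The set $C$ contains all points of $\sigma$ with $\varphi<A_l/d$. Hence $\hat x\in\eta(\Omega-\Omega)$, with $\eta=O^*(1/\tau_l)$.

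Let $z$ be the centroid of $\Omega$, and recall that $\Omega-\Omega\subset n(\Omega-z)$. Put $\Omega'=(1-2n\eta)\Omega+2n\eta z$. Then $\Omega'+\eta(\Omega-\Omega)\subset\Omega$. Each integer level of $m$ in $p+V$ contains lattice points. If $\Omega'$ met such a level, $\Omega$ would therefore contain a lattice point. Thus $(1-2n\eta)\omega\le1$.

\textbf{3. The estimates.} By Lemma~\ref{pos}, $f^*(u)=f(u)$. So $\theta=Ig(u)/f(u)$ is a value of $g$ on the closure of $C$. It follows that $0<\theta\le\omega$, and that $Ig/f^*\in[\theta-\omega,\omega]$ on $P$. With $c=f(u)/I$ we have $\Delta'=c\theta\Delta$ and $f'=c(\theta f-Ig)$. Hence
\[
\Delta'\le c\omega\Delta,\qquad-c\omega(|f|+I/\rho)\le f'\le c\omega f^*.
\]
Finally, $c\omega\beta_{l+1}\le1+O^*(1/\tau_l)$ and $A_lI/\rho=O^*(s_l^{-1/2})$.
\end{proof}

We start the induction from $\pi_J$. On $P$ we have
\[
f=\Delta\psi/\psi(O),\qquad s_i\zeta_i=M_i-o_i\psi/\psi(O).
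\]
By Lemma~\ref{sign} and \eqref{psi}, $\zeta_i=O^*(1)$ on $P$, and $\pi_J$ is tame. Since $\psi(p)>0$, Lemma~\ref{pos} gives $\psi(O)>0$. So $\Delta=\tau_J\psi(O)$, and $f=\tau_J\psi$ on $P$.

Apply Lemma~\ref{step} repeatedly. The errors add up to at most $\varepsilon_0=d\,s_J^{-1/3}$, which is smaller than any fixed power of $d$. So every projection obtained is tame, and at rank $l$ we have
\begin{equation}\label{track}
A_l\Delta\le\psi(O)+\varepsilon_0,\qquad A_lf\le\max(\psi,0)+\varepsilon_0\ \text{ on }P.
\end{equation}
Evaluate the second inequality at $u_{l+1}$, and use Lemma~\ref{pos} and \eqref{rough}. This gives $\psi(u_k)\ge(1-d^{-2})/(s_k\beta_k)$ for $J<k<d$. With $A=A_{d-1}$ we obtain
\begin{equation}\label{prod}
\frac1{At}\le(1+o(1))\prod_{J<k<d}\psi(u_k),\qquad\frac1{At}\le1+o(1).
\end{equation}

\subsection{The completion of the proof}

Now $\pi,V,\Delta,f,I$ refer to rank $d-1$. Let $U$ be the linear span of $u_1,\ldots,u_{d-1}$, and let $\delta$ be a linear function with kernel $U+\R p$. Since $p$ is interior, $P$ has vertices $v_\pm$ with $\pm\delta(v_\pm)>0$. Put
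\[
f_\pm=\max\bigl(f(v_\pm),1/(dA)\bigr).
\]
Define $\lambda_\pm>0$ by $\delta(\lambda_+v_++\lambda_-v_-)=0$ and $\lambda_+f_++\lambda_-f_-=I$. We may assume $\lambda_+\ge\lambda_-$. Then $\lambda_+\ge1/(f_++f_-)$ and $\lambda_+\approx1/t$. Put
\[
\kappa=1-f(\lambda_+v_++\lambda_-v_-)/I,\qquad b_d'=\lambda_+v_+,\qquad b_n'=\lambda_-v_-+\kappa(b_d+b_n).
\]
Here $0\le\kappa=O^*(1)$. The functions $\delta,f$ are coordinates on $\R^n/U$, so $p-b_d'-b_n'\in U$. Write this vector as $\sum_{i<d}\beta_i'u_i$. By tameness $|\beta_i'-\beta_i|\le t^{-1+o(1)}$, whereas $\beta_i\ge t^{-1/2-o(1)}$. We have obtained a second frame at $p$.

Let $F\subset U$ be a set that $\pi$ maps onto a half-open fundamental parallelepiped of $\pi(N)$. Put
\[
B'=F+[0,1)\hat b_d'+[0,1)\hat b_n'.
\]
A lattice vector $x\in B'-B'$ has $\pi x=0$. So $x=a\hat b_d'+a'\hat b_n'$ with $|a|,|a'|<1$. By tameness $p\pm x$ are nonzero points of $\sigma$, and hence $\varphi(x)=0$. If $x$ lies in the lattice generated by $u_1,\ldots,u_{d-1},v_+,p$, then $a'=0$ and then $a=0$. Lemma~\ref{count} therefore gives $r\lambda_+/\Delta\le1$. Consequently
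\begin{equation}\label{last}
\frac r{t^2}\le\frac{(A\Delta)(Af_++Af_-)}{(At)^2}.
\end{equation}

\subsubsection{Case 1: one of $Af(v_\pm)$ is at most $1/d$}
Then \eqref{psi}--\eqref{last} give $r\le(1+o(1))t^2$.

\subsubsection{Case 2: both of $Af(v_\pm)$ exceed $1/d$}
Then $\kappa=0$, and \eqref{track}--\eqref{last} give
\[
\frac r{t^2}\le(1+o(1))\,\psi(O)\bigl(\psi(v_+)+\psi(v_-)\bigr)\prod_{J<k<d}\psi(u_k),
\]
with all factors positive. Let $\mathcal Z=\{O,u_{J+1},\ldots,u_{d-1},v_+,v_-\}$. Applying $x\le e^{x-1}$ to each factor, we get
\begin{equation}\label{exp}
\frac r{t^2}\le(1+o(1))\exp\Bigl(1-\sum_{j\le J}\frac1{s_j}\sum_{v\in\mathcal Z}M_j(v)\Bigr).
\end{equation}

We claim that no $M_j$ with $j<J$ vanishes on all of $\mathcal Z$. The second frame satisfies the relations $\approx$ of \eqref{rough}, and its cube has density $\approx1$ by \eqref{dens}. So the proof of Lemma~\ref{fibre} applies to this frame and to $\pi_J$, with some $K=O^*(1)$. The functions $\zeta_i$ of $\pi_J$ are $O^*(1)$ on $P$. Hence $(*)$ holds for the second frame too, again with $\rho_0=O^*(1/\tau_J)$.

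Suppose that $M_j=0$ on $\mathcal Z$. Then $M_j/s_j$ is the coefficient of $u_j$ in the basis $u_1,\ldots,u_{d-1},v_+,v_-$. Form the affine combination $\xi$ with weight $2\rho_0$ at $O$, weights $(1-2\rho_0o_i)/s_i>\rho_0$ at $u_i$ for $i\le J$, $i\ne j$, and the remaining weight at $u_{J+1}$. The last weight is $1/s_j+O^*(1/\tau_J)>0$, and $M(\xi)=\mathbf1-e_j$.

The lattice point supplied by $(*)$ has $M_j=0$, so its coefficient of $u_j$ is exactly zero. Its other coefficients are nonnegative, and $0<\varphi<1$ at it. This contradicts \eqref{E} and proves the claim.

By the claim and Lemma~\ref{sign}, the inner sum in \eqref{exp} is at least $1$ for $j<J$, and at least $-O^*(1)$ for $j=J$. So the exponent is at most $1/\tau_{J-1}+O^*(1/s_J)=o(1)$. Again $r\le(1+o(1))t^2$, and Theorem~A is proved. \qed

\section{Proof of Theorem B}

Place $P$ in the hyperplane $\varphi=1$ of $\R^{d+1}$, where $\varphi$ is the last coordinate. Put
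\[
\Pi^\circ=\{(\lambda x,\lambda):x\in P,\ 0<\lambda<1\}.
\]
A completely empty $r$-story pyramid over $P$ amounts to a lattice $N$ that misses $\Pi^\circ$ and satisfies
\[
\varphi(N)=\tfrac1r\Z,\qquad N\cap\varphi^{-1}(\Z)=\Z^{d+1}.
\]

\subsection{Sufficiency}

Let $z$ be a $\Lambda$-viewpoint. Every point of $\Lambda$ in $\conv(P,z)\setminus P$ is also a viewpoint. Minimizing the number of such points, we may assume that $z$ is the only one. Let $h=[\Lambda:\Z^d]$, let $r$ be coprime to $h$, and put
\[
N=\Z^{d+1}+\Z\,\frac hr(z,1).
\]
Only the condition on $\Pi^\circ$ needs checking. The map $(x,\lambda)\mapsto x+(1-\lambda)z$ sends $N$ into $\Lambda$. It would send a point of $N\cap\Pi^\circ$ to a point $\lambda x+(1-\lambda)z$, with $x\in P$ and $0<\lambda<1$. This point differs from $z$, so it belongs to $P\cap\Lambda$. But it lies on no facet turned away from $z$, a contradiction.

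\subsection{Necessity}

Suppose that we have suitable lattices $N_r$ for infinitely many $r$. In case (i), use only the values $r=k!$. The group $H_r=N_r/\Z^{d+1}$ is cyclic of order $r$, and $\varphi\bmod1$ is injective on it.

Closed subgroups of a torus satisfy the descending chain condition. Choose a minimal closed subgroup $H\subset\R^{d+1}/\Z^{d+1}$ containing infinitely many $H_r$, and keep only these. A nontrivial character of $H$ is trivial on only finitely many of them. By Weyl's criterion they equidistribute in $H$.

The identity component $H^0$ is the image of a rational subspace $V$. Since $\varphi(H)$ is infinite, $\varphi\ne0$ on $V$. Only finitely many integer translates of $V$ meet $\Pi^\circ$. By equidistribution, each of the convex intersections has dimension less than $\dim V$, so it is parallel to a proper subspace of $V$. Choose a rational vector $(z,1)\in V$ outside these finitely many subspaces. Then no line of direction $(z,1)$ through an integer point meets $\Pi^\circ$ in a segment.

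Put $\Lambda=\Z^d+\Z z$. For $x\in P\cap\Lambda$ the line $(x,1)+\R(z,1)$ contains an integer point. So $(x,1)-\varepsilon(z,1)$ is outside the cone over $P$ for small $\varepsilon>0$. This means that some facet through $x$ is turned away from $z$. Statement (ii) follows.

For (i), write $\varphi(V\cap\Z^{d+1})=h\Z$ with $h\ge1$. The index of $H_r\cap H^0$ in $H_r$ is bounded. So for large $r=k!$ this subgroup has an element of order $h$. That element is represented by $v/h$ with $v\in V\cap\Z^{d+1}$, so $\varphi\bmod1$ vanishes on it. By injectivity, $h=1$.

The integer points of $V\cap\{\varphi=1\}$ therefore form an affine lattice of full rank. Finitely many proper subspaces of $V$ cannot cover it. So we can choose $z\in\Z^d$. \qed

\subsection{Proof of Corollary C}

Take a completely empty pyramid whose base has at most $k+1$ facets. Its cone is defined by $k+1$ linear inequalities $\ell_j\ge0$, repetitions allowed. We can scale them so that $\sum\ell_j=\varphi$. Embed the space in $\R^{k+1}$ by $(\ell_j)$, and extend the lattice by long vectors orthogonal to the image and to each other.

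If these vectors are long enough, the simplex $\{x_j\ge0,\ \sum x_j\le1\}$ contains no new lattice points. The base is then a face of the sail of the positive orthant, at the same integer distance. This proves (i) and (ii).

If $P$ has a viewpoint $z$, then $P$ is hollow. Some facet is not turned away from $z$, and that facet is hollow too. Conversely, take a hollow simplex with a hollow facet. Any integer point in the interior of its tangent cone at the opposite vertex is a viewpoint. This proves (iii).

For (iv) we use the lattice of the well-known terminal quotient $\mathbb P^3/\mu_5$. Take $z=\frac15(1,2,3,0,\ldots,0,1)$ and $\Lambda=\Z^d+\Z z$. With $x_0=0$, the base of the prism is given by
\[
\sum_{i=0}^{d-1}\Bigl(x_i-\min_{0\le j<d}x_j\Bigr)\le1.
\]
At a point of $\Lambda\setminus\Z^d$ the numbers $x_0,\ldots,x_3$ are distinct multiples of $1/5$, so this sum is at least $6/5$. Hence all points of $\Lambda$ in the prism lie on its top and bottom facets, and $z$ is a $\Lambda$-viewpoint.

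Both of these facets are non-hollow, so every viewpoint has last coordinate strictly between $0$ and $1$. Thus there is no $\Z^d$-viewpoint. \qed

\section{Unsolved questions and problems}

We have not obtained a complete list of pyramids for any $d\ge3$, nor the exact value of $R_d$. The natural guess $R_d=s_d(s_d-2)$ is false, since $R_3\ge37>35$. To see this, take the standard simplex in $\R^4$ and the lattice
\[
\Z^4+\Z\,\tfrac17(3,2,1,1)+\Z\,\tfrac1{37}(15,30,7,21).
\]
The base is non-hollow and the height is $37$. A nonzero lattice point of the simplex below the base would have four positive coordinates. The integers $2x_1+x_3$ and $3x_2+x_4$ would then both equal $1$. Writing $\varphi=1-k/37$, we get $3x_3+4x_4=1-6k/37$. Hence $1\le k\le6$ and
\[
-\tfrac14(37-6k)<37(x_3-x_4)<\tfrac13(37-6k).
\]
But $37(x_3-x_4)\equiv-14k\pmod{37}$, which is impossible for each of the six values of $k$.

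\begin{problem}
Find $R_3$. Is $R_d<s_d(s_d-1)$ for every $d$?
\end{problem}

\begin{problem}
Does every three-dimensional integer polyhedron with a $\Lambda$-viewpoint have a $\Z^3$-viewpoint?
\end{problem}

\end{document}
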